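\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Neu}{\mathcal{N}}
\newcommand{\vE}{\bm{E}}
\newcommand{\vH}{\bm{H}}
\newcommand{\vV}{\bm{V}}
\newcommand{\vP}{\bm{\Phi}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vf}{\bm{f}}
\newcommand{\vn}{\bm{n}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vr}{\bm{r}}
\newcommand{\jmp}[1]{[\![#1]\!]}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{\mathbf{curl}}
\DeclareMathOperator{\dv}{div}
\newcommand{\pcurl}{\operatorname{\widetilde{\mathbf{curl}}}}
\renewcommand{\Re}{\operatorname{Re}}

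\begin{document}

\title[Maxwell's equations with interface damping]{A short proof of well-posedness, regularity and stability for Maxwell's equations with interface damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Maxwell's equations in a perfectly conducting box divided by a planar conducting sheet. D\"orner, Nicaise and Schnaubelt proved that this system generates a contraction semigroup with piecewise $H^1$ domain. For non-refracting media and an irrational position of the sheet, they showed that a solution decays exactly if its initial value satisfies two moment conditions. We give a short, self-contained proof of these results. A Fourier expansion parallel to the sheet splits the damped problem into systems of three equations on an interval. Generation then reduces to a $4\times4$ linear system, and regularity to one integration by parts. The argument also yields the undamped modes for all material parameters and all positions of the sheet.
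\end{abstract}

\maketitle

\section{Introduction}

A thin conductor inside an electromagnetic cavity absorbs energy only from fields that drive a current along it. This paper concerns the question which fields are eventually absorbed, in the model of \cite{DNS}.

Let $\zeta\in I=(-1,1)$ and $S=(0,1)^2$. The intervals $I_1=(-1,\zeta)$ and $I_2=(\zeta,1)$ have lengths $\ell_1=1+\zeta$ and $\ell_2=1-\zeta$. We put
\[
Q=I\times S,\qquad Q_j=I_j\times S,\qquad F=\{\zeta\}\times S,\qquad \vn=(1,0,0).
\]
The coefficients $\epsilon,\mu$ take constant values $\epsilon_j,\mu_j>0$ on $Q_j$, and $\sigma>0$ is a constant. The system reads
\begin{equation}\label{eq:PDE}
\begin{aligned}
\epsilon\,\partial_t\vE&=\curl\vH, &\mu\,\partial_t\vH&=-\curl\vE &&\text{in }Q_1\cup Q_2,\\
\jmp{\vE\times\vn}&=0, &\jmp{\vH\times\vn}&=-\sigma\vE_\parallel &&\text{on }F,
\end{aligned}
\end{equation}
with $\vE\times\bm\nu=0$ on $\partial Q$. Here $\bm\nu$ is the outer normal, $\vE_\parallel=\vn\times(\vE\times\vn)$, and $\jmp{\cdot}$ is the trace from $Q_2$ minus the trace from $Q_1$.

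\subsection*{Physical relevance}
The jump of $\vH$ expresses Ohm's law for a current confined to $F$. It is the simplest effective description of an atomically thin conducting layer. See \cite{DNS} for the modelling background.

\subsection*{Literature review}
The theorems that we reprove are due to D\"orner, Nicaise and Schnaubelt \cite{DNS}, whose proof is the only earlier one known to us. There, generation rests on two density theorems, which need elliptic regularity for transmission problems. Piecewise $H^1$ regularity is derived from regular decompositions and trace theory at critical exponents. The moment conditions come from a complete eigenbasis of an auxiliary curl-curl operator.

Our tools are classical. The transverse electric (TE) and transverse magnetic (TM) fields are treated by Costabel and Dauge \cite{CD}, and \cite[Sec.~6]{DNS} uses them for the undamped cavity. Closest to our method is the work of Melenk, Demkowicz and Henneking \cite{MDH}. They reduce time-harmonic Maxwell equations in a homogeneous waveguide to decoupled ordinary differential equations, and estimate these in norms depending on the wavenumber. The identity behind our regularity estimate is a one-dimensional case of the div-curl identity, cf.\ \cite{Cos}. For the long-time behaviour we use the invariance principle of Dafermos and Slemrod \cite{DS} and the reduction of a contraction to its unitary part, cf.\ \cite{Fog}. The role of irrational positions is familiar from strings damped at a point, see for instance \cite{NV}.

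\subsection*{Contributions and methods}
The main result is Theorem~\ref{thm:main}, which contains \cite[Thm.~5.2]{DNS}. We also prove the three results on which it is built in \cite{DNS}, with unchanged spaces and hypotheses: generation, hidden regularity, and the splitting into a unitary and a stable part.

The simplification comes from expanding the \emph{damped} problem at the outset, and in the transverse variables only. Sine and cosine bases of $L^2(S)$ respect the lateral boundary conditions, the divergence constraints and the interface law simultaneously. All remaining analysis takes place on an interval. It needs no elliptic regularity, no density theorem for the energy space, and no eigenbasis in the direction $x_1$. No result of \cite{DNS} is used. We do not revisit its auxiliary theory of the energy space or its surface continuity equation.

Two additions come at no extra cost: a formula for the limiting energy, and a list of the undamped modes for arbitrary parameters. The list shows that all solutions decay unless the ratio $\epsilon_1\mu_1/(\epsilon_2\mu_2)$ lies in an explicit countable set.

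\subsection*{Outline}
Section~\ref{sec:wp} contains the reduction to an interval and the generation theorem. Section~\ref{sec:reg} treats regularity. The stability results are stated in Section~\ref{sec:stab}, and the main theorem is proved in Section~\ref{sec:modes}.

\subsection*{Basic function spaces \& notation}
Spaces are complex, test functions are real, and $\N=\{1,2,\dots\}$. We write $(\cdot,\cdot)_D$ for the inner product of $L^2(D)$ and identify $F$ with $S$. The spaces $PH^1(Q)$ and $PH^1(I)$ consist of the functions that are $H^1$ on both sides of the interface. A prime denotes the derivative taken separately on $I_1$ and $I_2$, and $\pcurl$ is the curl taken separately on $Q_1$ and $Q_2$. Constants in $\lesssim$ depend only on $\epsilon,\mu,\sigma,\zeta$.

The space $\vH_0(\curl,Q)$ is the closure of $C_c^\infty(Q)^3$ in the graph norm of $\curl$. For $\vE\in\vH_0(\curl,Q)$ and $\vP\in H^1(Q)^3$ we have Green's formulas
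\begin{align}
(\curl\vE,\vP)_Q-(\vE,\curl\vP)_Q&=0,\label{eq:G1}\\
(\curl\vE,\vP)_{Q_1}-(\vE,\curl\vP)_{Q_1}&=\langle\vE_\parallel,\vP\times\vn\rangle_F.\label{eq:G2}
\end{align}
The second one defines the trace $\vE_\parallel$ in the dual of $H^{1/2}(F)^2$, see \cite[Ch.~2]{ACL}. Since $C_c^\infty(F)$ is dense in $H^{1/2}(F)$, see \cite[Thm.~1.4.2.4]{Gri}, this dual is a space of distributions on $F$. If $\vE_\parallel\in L^2(F)^2$, the bracket in \eqref{eq:G2} is therefore the integral over $F$.

\section{Well-posedness}\label{sec:wp}

\subsection*{State space and Maxwell operator}
The state space $\HH$ consists of all $\vu=(\vE,\vH)\in L^2(Q)^6$ with $\dv\vE=0$ in each $Q_j$, $\dv(\mu\vH)=0$ in $Q$, and $\mu\vH\cdot\bm\nu=0$ on $\partial Q$. In weak form,
\begin{equation}\label{eq:state}
(\vE,\nabla v)_{Q_j}=0\quad\text{for }v\in H_0^1(Q_j),\qquad
(\mu\vH,\nabla v)_Q=0\quad\text{for }v\in H^1(Q).
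\end{equation}
It is a Hilbert space for $\|\vu\|_\HH^2=\int_Q\epsilon|\vE|^2+\mu|\vH|^2$. The Maxwell operator is
\[
M(\vE,\vH)=(\epsilon^{-1}\pcurl\vH,\,-\mu^{-1}\curl\vE).
\]
Its domain $D(M)$ consists of all $(\vE,\vH)\in\HH$ with $\vE\in\vH_0(\curl,Q)$, $\pcurl\vH\in L^2(Q)^3$, $\vE_\parallel\in L^2(F)^2$ and $\jmp{\vH\times\vn}=-\sigma\vE_\parallel$. The last condition means that
\begin{equation}\label{eq:G3}
(\vH,\curl\vP)_Q-(\pcurl\vH,\vP)_Q=\sigma(\vE_\parallel,\vP)_F
\qquad\text{for }\vP\in C_c^\infty(Q)^3.
\end{equation}
This is the operator of \cite{DNS}. It maps into $\HH$, by $\dv\curl=0$ and by \eqref{eq:G1} applied to gradients of smooth functions.

\subsection*{Transverse expansion}
Let $\Dir$ be the set of functions $\sin(k_2x_2)\sin(k_3x_3)$ with $k\in(\pi\N)^2$. Let $\Neu$ be the set of functions $\cos(k_2x_2)\cos(k_3x_3)$ with $k\in(\pi\N_0)^2\setminus\{0\}$. All of them are normalized in $L^2(S)$. With $\varphi\in\Dir\cup\Neu$ we associate
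\[
\kappa=|k|\ge\pi,\qquad
\vg=\kappa^{-1}(0,\partial_2\varphi,\partial_3\varphi),\qquad
\vr=\vg\times\vn=\kappa^{-1}(0,\partial_3\varphi,-\partial_2\varphi),
\]
suppressing the dependence on $\varphi$. Note that $\vr\times\vn=-\vg$. For functions $a,b,c$ of $x_1$, the equation $-\Delta\varphi=\kappa^2\varphi$ gives
\begin{equation}\label{eq:calc}
\begin{aligned}
\curl(a\varphi\vn+b\vg)&=(\kappa a-b')\vr, &\qquad \dv(a\varphi\vn+b\vg)&=(a'-\kappa b)\varphi,\\
\curl(c\vr)&=\kappa c\varphi\vn+c'\vg, & \dv(c\vr)&=0.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:bases}
Each of the families
\[
\mathcal B_E=\{\varphi\vn,\vg\}_{\varphi\in\Dir}\cup\{\vr\}_{\varphi\in\Neu},\qquad
\mathcal B_H=\{\vr\}_{\varphi\in\Dir}\cup\{\varphi\vn,\vg\}_{\varphi\in\Neu}\cup\{\vn\}
\]
is an orthonormal basis of $L^2(S)^3$. Within each family the gradients are orthogonal in $L^2(S)$, and those of $\varphi\vn,\vg,\vr$ have norm $\kappa$.
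\end{lem}

\begin{proof}
The sets $\Dir$ and $\Neu\cup\{1\}$ are orthonormal bases of $L^2(S)$. This settles the first components. After normalization, the nonzero fields among
\[
(0,\cos(k_2x_2)\sin(k_3x_3),0),\qquad (0,0,\sin(k_2x_2)\cos(k_3x_3)),\qquad k\in(\pi\N_0)^2,
\]
form an orthonormal basis of the tangential fields. If $k_2k_3\neq0$, the two tangential members of $\mathcal B_E$ with index $k$ arise from this pair by the rotation with rows $(k_2,k_3)/\kappa$ and $(-k_3,k_2)/\kappa$. If exactly one $k_l$ is zero, the only nonzero field of the pair is $\pm\vr$. So $\mathcal B_E$ is an orthonormal basis. Taking the cross product with $\vn$ gives, up to signs, the tangential members of $\mathcal B_H$.

Within one family, a given component satisfies the same homogeneous Dirichlet or Neumann condition on a given side of $S$. The last claim thus follows by integrating by parts, since $-\Delta=\kappa^2$ on $\varphi\vn,\vg,\vr$.
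\end{proof}

For $w=(a,b,c)\in L^2(I)^3$ we define a field $J_\varphi w=(\vE,\vH)$ and some abbreviations by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
 & J_\varphi w & (\alpha,\gamma) & (e,m)\\ \hline
\varphi\in\Dir\ \text{(TM)} & (a\varphi\vn+b\vg,\ c\vr) & (\epsilon,\mu) & (b,c)\\
\varphi\in\Neu\ \text{(TE)} & (-c\vr,\ a\varphi\vn+b\vg) & (\mu,\epsilon) & (c,b)
\end{array}
\]
Thus $e$ and $m$ are the amplitudes of the tangential electric and magnetic field. We use the norm $\|w\|_\varphi^2=\int_I\alpha(|a|^2+|b|^2)+\gamma|c|^2$ and its inner product $(\cdot,\cdot)_\varphi$. By Lemma~\ref{lem:bases}, every $\vu\in L^2(Q)^6$ has a unique expansion
\begin{equation}\label{eq:exp}
\vu=(0,a_0\vn)+\sum_{\varphi\in\Dir\cup\Neu}J_\varphi u_\varphi,\qquad a_0\in L^2(I),\quad u_\varphi\in L^2(I)^3.
\end{equation}
As $\epsilon$ and $\mu$ depend on $x_1$ only, the terms are orthogonal for the energy norm, and $J_\varphi$ is isometric.

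On the interval, the divergence constraints, the interface and boundary conditions, and the Maxwell operator take the form
\begin{gather}
a\in PH^1(I),\qquad a'=\kappa b,\qquad\text{and }\ \mu a\in H^1_0(I)\ \text{ if }\varphi\in\Neu,\label{eq:div}\\
e\in H_0^1(I),\qquad m\in PH^1(I),\qquad \jmp{m}=\sigma e(\zeta),\label{eq:dom}\\
M_\varphi(a,b,c)=\bigl(\alpha^{-1}\kappa c,\ \alpha^{-1}c',\ \gamma^{-1}(b'-\kappa a)\bigr).\label{eq:Mphi}
\end{gather}
The next lemma makes this precise.

\begin{lem}\label{lem:red}
\begin{enumerate}
\item[(a)] If $\vu\in\HH$, then $a_0=0$ and every $u_\varphi$ satisfies \eqref{eq:div}.
\item[(b)] If $\vu\in D(M)$, then every $u_\varphi$ satisfies \eqref{eq:dom} and $(M\vu)_\varphi=M_\varphi u_\varphi$. The electric amplitudes $e_\varphi$ of the $u_\varphi$ fulfil $\|\vE_\parallel\|_{L^2(F)}^2=\sum_\varphi|e_\varphi(\zeta)|^2$.
\item[(c)] If $w$ satisfies \eqref{eq:div} and \eqref{eq:dom}, then $J_\varphi w\in D(M)\cap PH^1(Q)^6$ and $MJ_\varphi w=J_\varphi M_\varphi w$.
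\end{enumerate}
\end{lem}

\begin{proof}
Write $\vV[\vv](x_1)=\int_S\vV(x_1,\cdot)\cdot\vv$. Then $u_\varphi=(a,b,c)$ equals $(\vE[\varphi\vn],\vE[\vg],\vH[\vr])$ in the TM case and $(\vH[\varphi\vn],\vH[\vg],-\vE[\vr])$ in the TE case.

(a) Insert $v=\chi(x_1)\varphi$ into \eqref{eq:state}. For $\varphi\in\Dir$ and $\chi\in H_0^1(I_j)$, the first identity gives $\int_{I_j}(a\chi'+\kappa b\chi)=0$. For $\varphi\in\Neu$ and $\chi\in H^1(I)$, the second gives $\int_I\mu(a\chi'+\kappa b\chi)=0$. These are the weak forms of \eqref{eq:div}. Finally, $v=\chi(x_1)$ gives $\int_I\mu a_0\chi'=0$ for all $\chi\in H^1(I)$, so $a_0=0$.

(b) We start with the electric field. Insert $\vP=\chi\varphi\vn,\ \chi\vg,\ \chi\vr$ with $\chi\in H^1(I)$ into \eqref{eq:G1} and use \eqref{eq:calc}. Since $\chi(\pm1)$ is arbitrary, we obtain $\vE[\vg],\vE[\vr]\in H_0^1(I)$ and
\begin{equation}\label{eq:curlE}
(\curl\vE)[\varphi\vn]=\kappa\vE[\vr],\qquad
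(\curl\vE)[\vg]=\vE[\vr]',\qquad
(\curl\vE)[\vr]=\kappa\vE[\varphi\vn]-\vE[\vg]'.
\end{equation}
Formula \eqref{eq:G2} with $\vP=\vr$ and $\vP=\vg$ now yields
\[
(\vE_\parallel,\vg)_F=\vE[\vg](\zeta),\qquad (\vE_\parallel,\vr)_F=\vE[\vr](\zeta).
\]
Parseval's identity for $\mathcal B_E$ gives the formula for $\|\vE_\parallel\|_{L^2(F)}$.

For the magnetic field, we first extend \eqref{eq:G3} to $\vP=\chi\vv$ with $\chi\in C_c^\infty(I)$ and $\vv\in\mathcal B_E$. The $l$-th component of $\vP$ is a multiple of $\chi(x_1)f_2(x_2)f_3(x_3)$, where $f_j$ is a sine for $j\ne l$ and a cosine for $j=l$. The curl does not differentiate this component with respect to $x_l$. Approximate the sines in $H_0^1(0,1)$ and the cosines in $L^2(0,1)$ by test functions. Then the fields, their curls and their restrictions to $F$ converge in $L^2$, and \eqref{eq:G3} passes to the limit.

Let $\partial$ be the distributional derivative on all of $I$. The choices $\vv=\varphi\vn,\vg$ in the TM case and $\vv=\vr$ in the TE case give
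\begin{align*}
\text{TM:}&\qquad \kappa c=(\pcurl\vH)[\varphi\vn],\qquad \partial c=(\pcurl\vH)[\vg]+\sigma b(\zeta)\delta_\zeta,\\
\text{TE:}&\qquad \partial b=\kappa a-(\pcurl\vH)[\vr]+\sigma c(\zeta)\delta_\zeta.
\end{align*}
The Dirac terms give \eqref{eq:dom}. The $L^2$ terms and \eqref{eq:curlE} give $(M\vu)_\varphi=M_\varphi u_\varphi$.

(c) The field $J_\varphi w$ is piecewise $H^1$, so all conditions can be checked on ordinary traces. The lateral boundary conditions hold because $\varphi=0$, respectively $\partial_\nu\varphi=0$, on $\partial S$. The rest is read off from \eqref{eq:calc}, \eqref{eq:div} and \eqref{eq:dom}, using $\vg\times\vn=\vr$ and $\vr\times\vn=-\vg$.
\end{proof}

\subsection*{Well-posedness}

\begin{lem}\label{lem:1D}
If $w$ satisfies \eqref{eq:dom}, then $M_\varphi w$ satisfies \eqref{eq:div} and
\begin{equation}\label{eq:diss1}
\Re(M_\varphi w,w)_\varphi=-\sigma|e(\zeta)|^2.
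\end{equation}
For each $f\in L^2(I)^3$ there is a unique $w$ satisfying \eqref{eq:dom} and $w-M_\varphi w=f$. It obeys $\|w\|_\varphi\le\|f\|_\varphi$.
\end{lem}

\begin{proof}
The first claim is visible in \eqref{eq:Mphi}. In $\Re(M_\varphi w,w)_\varphi$ the terms containing $\kappa$ cancel, leaving
\[
\Re\int_I(c'\bar b+b'\bar c)=\Re\int_I(m\bar e)'=-\Re\bigl(\jmp{m}\,\overline{e(\zeta)}\bigr)=-\sigma|e(\zeta)|^2.
\]
This implies the bound $\|w\|_\varphi\le\|f\|_\varphi$ and hence uniqueness.

For existence, use the first equation $a=f_1+\alpha^{-1}\kappa c$ to eliminate $a$. What remains is
\[
c'=\alpha(b-f_2),\qquad b'=(\gamma+\alpha^{-1}\kappa^2)c+\kappa f_1-\gamma f_3\qquad\text{on }I_1\text{ and }I_2.
\]
The solutions in $PH^1(I)^2$ form an affine space of dimension four. Condition \eqref{eq:dom} imposes the four linear equations $e(-1)=e(1)=\jmp{e}=0$ and $\jmp{m}=\sigma e(\zeta)$. For this square system, uniqueness implies existence.
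\end{proof}

\begin{thm}[{\cite[Thm.~2.5]{DNS}}]\label{thm:gen}
The operator $M$ generates a $C_0$-semigroup $(e^{tM})_{t\ge0}$ of contractions on $\HH$.
\end{thm}

\begin{proof}
By the Lumer--Phillips theorem \cite[Cor.~II.3.20]{EN}, a dissipative operator $M$ on a Hilbert space generates a contraction semigroup if $1-M$ is onto. Summing \eqref{eq:diss1} with the help of Lemma~\ref{lem:red}(b), we get
\[
\Re(M\vu,\vu)_\HH=-\sigma\|\vE_\parallel\|_{L^2(F)}^2,\qquad\vu\in D(M).
\]
So $M$ is dissipative. It is also closed. Indeed, if $\vu_n$ and $M\vu_n$ converge, this identity shows that the traces $(\vE_n)_\parallel$ converge in $L^2(F)$, and one can pass to the limit in \eqref{eq:G2} and \eqref{eq:G3}.

Given $\vf\in\HH$, solve $w_\varphi-M_\varphi w_\varphi=f_\varphi$ by Lemma~\ref{lem:1D}. Both $f_\varphi$ and $M_\varphi w_\varphi$ satisfy \eqref{eq:div}, hence so does $w_\varphi$. Lemma~\ref{lem:red}(c) gives $J_\varphi w_\varphi\in D(M)$ and $(1-M)J_\varphi w_\varphi=J_\varphi f_\varphi$. The series $\vu=\sum J_\varphi w_\varphi$ converges because $\|w_\varphi\|_\varphi\le\|f_\varphi\|_\varphi$. Since $M$ is closed, $\vu\in D(M)$ and $(1-M)\vu=\vf$.
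\end{proof}

\section{Regularity}\label{sec:reg}

We need an estimate on the interval that is uniform in $\varphi$. For $v\in PH^1(I)$ put $|v|_\kappa^2=\int_I|v'|^2+\kappa^2|v|^2$. On $I_j$ one has $|v(\zeta)|^2\le\ell_j^{-1}\|v\|_{L^2}^2+2\|v\|_{L^2}\|v'\|_{L^2}$. Since $\kappa\ge\pi$, the one-sided values satisfy
\begin{equation}\label{eq:trace}
\kappa^{1/2}|v(\zeta\pm)|\lesssim|v|_\kappa.
\end{equation}

\begin{lem}\label{lem:est}
If $w=(a,b,c)$ satisfies \eqref{eq:div} and \eqref{eq:dom}, then $|a|_\kappa+|b|_\kappa+|c|_\kappa\lesssim\|M_\varphi w\|_\varphi$.
\end{lem}

\begin{proof}
Let $N=\|M_\varphi w\|_\varphi$. By \eqref{eq:Mphi} we have $|c|_\kappa+\|b'-\kappa a\|_{L^2}\lesssim N$. The constraint $a'=\kappa b$ gives the pointwise identity
\[
|a'|^2+|b'|^2+\kappa^2|a|^2+\kappa^2|b|^2=|b'-\kappa a|^2+2\kappa\Re(a\bar b)'.
\]
Multiply by $\alpha$ and integrate over $I_1$ and $I_2$. No terms arise at $\pm1$, where $b=0$ in the TM case and $a=0$ in the TE case. Hence
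\[
|a|_\kappa^2+|b|_\kappa^2\lesssim N^2+\kappa\,\bigl|\jmp{\alpha a\bar b}\bigr|.
\]
The interface conditions replace $b$ by the function $c$, which we already control:
\[
\jmp{\alpha a\bar b}=\sigma^{-1}\jmp{\epsilon a}\,\jmp{\bar c}\quad\text{(TM)},\qquad
\jmp{\alpha a\bar b}=\sigma\,(\mu a)(\zeta)\,\overline{c(\zeta)}\quad\text{(TE)}.
\]
In both cases \eqref{eq:trace} yields $\kappa|\jmp{\alpha a\bar b}|\lesssim|a|_\kappa|c|_\kappa\lesssim|a|_\kappa N$. Young's inequality finishes the proof.
\end{proof}

\begin{thm}[{cf.\ \cite[Thm.~4.4]{DNS}}]\label{thm:reg}
We have $D(M)\subset PH^1(Q)^6$ and $\|\vu\|_{PH^1(Q)^6}\lesssim\|M\vu\|_\HH$ for $\vu\in D(M)$. In particular, $M$ is injective and has compact resolvent.
\end{thm}

\begin{proof}
Write $u_\varphi=(a_\varphi,b_\varphi,c_\varphi)$. For each finite set $\Lambda\subset\Dir\cup\Neu$, Lemmas~\ref{lem:bases}, \ref{lem:red} and~\ref{lem:est} give
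\[
\Bigl\|\sum_{\varphi\in\Lambda}J_\varphi u_\varphi\Bigr\|_{PH^1(Q)^6}^2
\lesssim\sum_{\varphi\in\Lambda}\bigl(|a_\varphi|_\kappa^2+|b_\varphi|_\kappa^2+|c_\varphi|_\kappa^2\bigr)
\lesssim\sum_{\varphi\in\Lambda}\|(M\vu)_\varphi\|_\varphi^2.
\]
The full sum on the right equals $\|M\vu\|_\HH^2$. So \eqref{eq:exp} converges in $PH^1(Q)^6$, with the asserted bound. Compactness follows from Rellich's theorem on $Q_1$ and $Q_2$.
\end{proof}

\section{Stability}\label{sec:stab}

Let $\HH_{\mathrm u}$ be the set of all $\vu\in\HH$ with $\|e^{tM}\vu\|_\HH=\|\vu\|_\HH$ for every $t\ge0$.

\begin{prop}[{\cite[Prop.~5.1]{DNS}}]\label{prop:split}
The set $\HH_{\mathrm u}$ is the closed span of the eigenvectors of $M$ with imaginary eigenvalues. Both $\HH_{\mathrm u}$ and $\HH_{\mathrm u}^\perp$ are invariant, and the semigroup is unitary on $\HH_{\mathrm u}$. If $P$ is the orthogonal projection onto $\HH_{\mathrm u}$, then
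\[
\lim_{t\to\infty}\|e^{tM}\vu\|_\HH=\|P\vu\|_\HH\qquad\text{for all }\vu\in\HH.
\]
In particular, $\HH_{\mathrm u}^\perp$ is exactly the set of initial values whose solutions tend to zero.
\end{prop}

To state the main theorem, we associate with $\vu_0=(\vE_0,\vH_0)\in\HH$ the moments
\[
V=\int_{-1}^1E_{0,1}\dd x_1,\qquad h_l=\int_{-1}^1\mu H_{0,l}\dd x_1\quad(l=2,3).
\]
They belong to $L^2(S)$. We equip $H^1_0(S)$ with the norm $\|\nabla v\|_{L^2}$ and $H^{-1}(S)$ with the dual norm.

\begin{thm}\label{thm:main}
Let $\epsilon_1\mu_1=\epsilon_2\mu_2$, let $\zeta\in(-1,1)$ be irrational, and let $\vu_0\in\HH$. Then
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\|e^{tM}\vu_0\|_\HH^2
=\frac{\|V\|_{L^2(S)}^2}{\int_I\epsilon^{-1}}+\frac{\|\partial_2h_3-\partial_3h_2\|_{H^{-1}(S)}^2}{\int_I\mu}.
\end{equation}
Consequently, $\|e^{tM}\vu_0\|_\HH\to0$ if and only if
\begin{equation}\label{eq:moments}
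V=0\ \text{ a.e.\ on }S\qquad\text{and}\qquad\partial_2h_3-\partial_3h_2=0\ \text{ as a distribution on }S.
\end{equation}
\end{thm}

The theorem is proved in Section~\ref{sec:modes}. The proposition is a standard consequence of the compact resolvent, and we include the argument.

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Write $T(t)=e^{tM}$. The set $\HH_{\mathrm u}$ is the common kernel of the nonnegative operators $1-T(t)^*T(t)$, hence a closed subspace. It is invariant, and it contains every eigenvector with imaginary eigenvalue. On $\HH_{\mathrm u}$ the semigroup is isometric, so its generator there is skew-symmetric. This generator has compact resolvent, so its resolvent set meets both open half-planes, and it is skew-adjoint. Thus $T(t)$ is unitary on $\HH_{\mathrm u}$, and $\HH_{\mathrm u}$ has an orthonormal basis of eigenvectors with imaginary eigenvalues.

Let $\vu\perp\HH_{\mathrm u}$. For $\vv\in\HH_{\mathrm u}$ we have $(T(t)\vu,T(t)\vv)_\HH=(\vu,\vv)_\HH=0$. Since $T(t)\HH_{\mathrm u}=\HH_{\mathrm u}$, the orbit of $\vu$ stays in $\HH_{\mathrm u}^\perp$.

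Orbits starting in $D(M)$ are bounded in the graph norm, hence precompact. By density and contractivity, all orbits are precompact. Choose $t_n\to\infty$ such that $T(t_n)\vu$ converges, say to $\vv\in\HH_{\mathrm u}^\perp$. The norm $\|T(s)\vu\|_\HH$ decreases to a limit $L$, and
\[
\|T(t)\vv\|_\HH=\lim_{n\to\infty}\|T(t+t_n)\vu\|_\HH=L\qquad\text{for all }t\ge0.
\]
So $\vv\in\HH_{\mathrm u}\cap\HH_{\mathrm u}^\perp=\{0\}$ and $L=0$. For general $\vu$, apply this to $\vu-P\vu$.
\end{proof}

\section{Undamped eigenmodes}\label{sec:modes}

We first determine $\HH_{\mathrm u}$ for arbitrary parameters. Call a pair $(\varphi,\beta)$ with $\beta\in\R$ \emph{resonant} if
\begin{equation}\label{eq:res}
\beta^2\epsilon_j\mu_j=\kappa^2+(\pi p_j/\ell_j)^2,\qquad j=1,2,
\end{equation}
for some $p_1,p_2\in\N_0$ in the TM case, or some $p_1,p_2\in\N$ in the TE case. For such a pair, define $c$ on $I_j$ by
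\begin{equation}\label{eq:c}
c(x_1)=\cos\frac{\pi p_j(x_1-\zeta)}{\ell_j}\quad\text{(TM)},\qquad
c(x_1)=\frac{\mu_j\ell_j}{p_j}\sin\frac{\pi p_j(x_1-\zeta)}{\ell_j}\quad\text{(TE)},
\end{equation}
and set
\[
w_{\varphi,\beta}=\Bigl(\frac{\kappa c}{i\beta\alpha},\ \frac{c'}{i\beta\alpha},\ c\Bigr).
\]

\begin{prop}\label{prop:modes}
The space $\HH_{\mathrm u}$ is the closed span of the fields $J_\varphi w_{\varphi,\beta}$ with $(\varphi,\beta)$ resonant.
\end{prop}

\begin{proof}
Let $\vu\ne0$ satisfy $M\vu=i\beta\vu$ with $\beta\in\R$. Then $\beta\ne0$ by Theorem~\ref{thm:reg}. Consider a nonzero coefficient $u_\varphi=(a,b,c)$. By Lemma~\ref{lem:red}, it satisfies \eqref{eq:dom} and $M_\varphi u_\varphi=i\beta u_\varphi$. The latter equation is equivalent to
\begin{equation}\label{eq:eig}
a=\frac{\kappa c}{i\beta\alpha},\qquad b=\frac{c'}{i\beta\alpha},\qquad
-c''=(\beta^2\epsilon\mu-\kappa^2)c\quad\text{on }I_1\text{ and }I_2.
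\end{equation}
Identity \eqref{eq:diss1} forces $e(\zeta)=0$, and then $\jmp m=0$. So $c$ and $c'/\alpha$ are continuous at $\zeta$. By uniqueness for the Cauchy problem at $\zeta$, the function $c$ vanishes identically on neither $I_1$ nor $I_2$.

Now $e$ is zero at both ends of each $I_j$. Therefore $c$ is a Neumann eigenfunction on each $I_j$ in the TM case, and a Dirichlet eigenfunction in the TE case. This is \eqref{eq:res}. The continuity of $c$ and $c'/\alpha$ shows that $c$ is a multiple of the function in \eqref{eq:c}. Hence $\vu=\sum J_\varphi u_\varphi$ lies in the stated closed span.

Conversely, for a resonant pair, $w=w_{\varphi,\beta}$ satisfies \eqref{eq:dom} and \eqref{eq:eig}. Then $w=(i\beta)^{-1}M_\varphi w$ satisfies \eqref{eq:div} by Lemma~\ref{lem:1D}. By Lemma~\ref{lem:red}(c), $J_\varphi w$ is an eigenvector of $M$ with eigenvalue $i\beta$. The claim now follows from Proposition~\ref{prop:split}.
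\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\epsilon_1\mu_1=\epsilon_2\mu_2$, condition \eqref{eq:res} requires $p_1(1-\zeta)=p_2(1+\zeta)$. As $\zeta$ is irrational, this forces $p_1=p_2=0$. The resonant pairs are thus those with $\varphi\in\Dir$ and $\beta=\pm\kappa/\sqrt{\epsilon_1\mu_1}$, and $c=1$ for all of them. The two signs span the same plane as
\[
\bm Y_\varphi=(\epsilon^{-1}\varphi\vn,\,0),\qquad \bm Z_\varphi=(0,\,\vr).
\]
By Proposition~\ref{prop:modes}, these fields form an orthogonal basis of $\HH_{\mathrm u}$ as $\varphi$ runs through $\Dir$. Their squared norms are $\int_I\epsilon^{-1}$ and $\int_I\mu$. Fubini's theorem gives
\begin{equation}\label{eq:pair}
\begin{aligned}
(\vu_0,\bm Y_\varphi)_\HH&=\int_SV\varphi,\\
(\vu_0,\bm Z_\varphi)_\HH&=\kappa^{-1}\int_S(h_2\partial_3\varphi-h_3\partial_2\varphi)
=\langle\partial_2h_3-\partial_3h_2,\ \varphi/\kappa\rangle.
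\end{aligned}
\end{equation}
The functions $\varphi\in\Dir$ are an orthonormal basis of $L^2(S)$, and the functions $\varphi/\kappa$ are one of $H_0^1(S)$. By Parseval's identity, $\|P\vu_0\|_\HH^2$ equals the right-hand side of \eqref{eq:limit}. Proposition~\ref{prop:split} completes the proof.
\end{proof}

We close with the cases outside Theorem~\ref{thm:main}.

\begin{cor}\label{cor:other}
\begin{enumerate}
\item[(a)] All solutions tend to zero if and only if no resonant pair exists. For fixed $\zeta$, this is the case for all but countably many values of $\epsilon_1\mu_1/(\epsilon_2\mu_2)$, whatever $\sigma>0$ is.
\item[(b)] If $\epsilon_1\mu_1=\epsilon_2\mu_2$ and $\zeta$ is rational, then \eqref{eq:moments} does not imply decay.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The equivalence follows from Propositions~\ref{prop:split} and~\ref{prop:modes}. A resonant pair exists exactly if
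\[
\frac{\epsilon_1\mu_1}{\epsilon_2\mu_2}=\frac{\kappa^2+(\pi p_1/\ell_1)^2}{\kappa^2+(\pi p_2/\ell_2)^2}
\]
for one of the countably many admissible triples $(\varphi,p_1,p_2)$.

(b) Choose $p_1,p_2\in\N$ with $p_1/\ell_1=p_2/\ell_2$. This yields a resonant TE pair, whose mode does not decay. The mode is orthogonal to all TM fields, so it satisfies \eqref{eq:moments} by \eqref{eq:pair}.
\end{proof}

\end{document}
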